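\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Vect}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

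\begin{document}
\title{Wall's conjecture for solvable subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu conjectured that an irreducible subfactor $N\subset M$ of finite index has fewer than $\dim(N'\cap M_1)$ minimal intermediate subfactors, and that these can be represented by linearly independent vectors of $N'\cap M_1$. Both statements fail in general, because Wall's conjecture on maximal subgroups does. We prove both for every subfactor whose standard invariant is a solvable fusion category. More generally, in an arbitrary irreducible subfactor of finite index, possibly of infinite depth, they hold for the family of minimal intermediate subfactors $P$ such that $N\subset P$ is solvable, or is of affine type with vanishing first cohomology. The cohomological hypothesis cannot be removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

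One of the guiding principles of Jones' theory of subfactors \cite{Jo} is that an irreducible inclusion $N\subset M$ of finite index behaves like a transitive permutation group. If a finite group $G$ acts outerly on a $II_1$ factor $R$ and $K\leq G$, then the intermediate subfactors of $R^G\subset R^K$ correspond to the subgroups between $K$ and $G$. The minimal ones correspond to the maximal subgroups containing $K$, and $\dim(N'\cap M_1)$ is the number of double cosets of $K$. Questions about subgroups therefore have subfactor versions. For instance, Watatani \cite{Wa} showed that the intermediate subfactors always form a finite lattice, and Longo \cite{Lo} bounded its size.

In 1961, Wall \cite{Wall} proved that a finite solvable group $G$ has fewer than $|G|$ maximal subgroups, and conjectured the same for all finite groups. Xu \cite{Xu} proposed the following extension (see also \cite[Conjectures 1.1 and 2.1]{GX}).
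\begin{itemize}
\item[(W1)] The number of minimal intermediate subfactors of $N\subset M$, and likewise the number of maximal ones, is less than $\dim(N'\cap M_1)$.
\item[(W2)] If $P_1,\dots,P_n$ are the minimal intermediate subfactors, there are $\xi_i\in N'\cap M_1$ with $e_{P_i}\xi_i=\xi_i$ such that $e_N,\xi_1,\dots,\xi_n$ are linearly independent.
\end{itemize}
The second statement, which goes back to an idea of Jones, implies the minimal half of the first.

Wall's conjecture was later disproved by means of affine groups with large first cohomology \cite{GHPS}. So (W1) and (W2) are false in general, and the question becomes whether Wall's \emph{theorem} holds for subfactors. Several cases are known. Xu \cite{Xu} and Guralnick and Xu \cite{GX} proved (W1) and (W2) for subfactors coming from solvable groups. Guralnick and Xu also proved (W1) for subfactors attached to Kac algebras of Izumi--Kosaki type built from solvable groups, and Burciu \cite{Bu} treated related cocentral extensions. These proofs start from an explicit list of the intermediate subfactors. Without such a list, Bakshi, Das, Liu and Ren \cite{BDLR} used the angles between minimal intermediate subfactors to bound their number by $3^{\dim(N'\cap M_1)}$.

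We settle the solvable case, with solvability understood in the sense of Etingof, Nikshych and Ostrik \cite{ENO}. We show (Corollary \ref{cor-wall}) that
\begin{center}
\emph{{\rm (W1)} and {\rm (W2)} hold for every irreducible solvable subfactor.}
\end{center}
In fact nothing has to be assumed about $M$. In any irreducible subfactor of finite index, (W2) holds for the minimal intermediate subfactors $P$ such that $N\subset P$ is solvable (Theorem \ref{main}). The same theorem covers the non-solvable $P$ for which $N\subset P$ has the standard invariant of $R^{U\rtimes H}\subset R^H$, where $U$ is a faithful irreducible $H$-module with $H^1(H,U)=0$. We do not address the conjecture of \cite{BDLR} that a polynomial bound holds without any hypothesis.

In Section 2, Rado's theorem reduces (W2) to a dimension estimate for minimal intermediate subfactors that generate one and the same tensor category. In Section 3, we identify this category in the solvable case. The result (Theorem \ref{galois}) is the subfactor form of Galois' theorem that solvable primitive groups are affine.

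This does not yet reduce the problem to counting subgroups. The part of $M$ that lies in the category is a noncommutative algebra with an ergodic action of an affine group, and the other minimal intermediate subfactors may appear in it as full matrix algebras. This is related to the isocategorical groups of \cite{EG}. In Section 4, we sort the minimal subalgebras into types and estimate the angles, in the sense of \cite{BDLR}, within one type and between two types. Finally, in Section 5, we combine these estimates into the required dimension bound and deduce the main results.

\section{Minimal intermediate subfactors}

Throughout the paper, $N\subset M$ is an irreducible inclusion of $II_1$ factors of finite index, and $M_1$ is its basic construction. An intermediate subfactor $P$ is \emph{minimal} if $P\neq N$ and no intermediate subfactor lies strictly between $N$ and $P$.

\subsection{Q-systems}
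The $N$-$N$ bimodule $L^2(M)$ is a connected Q-system whose endomorphism algebra is $N'\cap M_1$. Its sub-Q-systems are the bimodules $L^2(P)$ of the intermediate subfactors, and the projection onto $L^2(P)$ is the Jones projection $e_P$. See \cite{Bi,BKLR}. We normalize the unit of a Q-system to be an isometry. A tensor subcategory is always full and closed under direct sums, subobjects and conjugates.

We use three standard facts about a connected Q-system $A$ in a unitary tensor category.
\begin{itemize}
\item[(Q1)] If $\cD$ is a tensor subcategory, the largest subobject $A_{\cD}$ of $A$ lying in $\cD$ is a sub-Q-system.
\item[(Q2)] An invertible object occurs in $A$ at most once. Those that occur form a group, and the multiplication of $A$ restricts to unitaries $A_v\otimes A_w\to A_{vw}$ between them.
\item[(Q3)] If the category is $\Rep(G)$ for a finite group $G$, then $A$ is a finite dimensional $C^*$-algebra with a $G$-action such that $A^G=\C$. Its inner product comes from the unique invariant state $\tau$, which is a trace. The sub-Q-systems are the invariant unital $*$-subalgebras.
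\end{itemize}

\begin{notation}
For an intermediate subfactor $P$, let $\cC_P$ be the tensor category generated by $L^2(P)$, and put $f_P=e_P-e_N$. For a set $\cS$ of intermediate subfactors, let $W(\cS)$ be the sum of the ranges of the $f_P$, $P\in\cS$, and put
\[
J(\cS)=\sum_{P\in\cS}f_P\,(N'\cap M_1)=\Hom\big(L^2(M),W(\cS)\big).
\]
\end{notation}

\subsection{Reduction to a single category}

\begin{lemma}\label{generate}
If $P$ is minimal, every irreducible summand $X\not\cong\one$ of $L^2(P)$ generates $\cC_P$. In particular, if $P$ and $Q$ are minimal and $\cC_P\neq\cC_Q$, the ranges of $f_P$ and $f_Q$ have no isomorphic irreducible summands.
\end{lemma}
\begin{proof}
Let $\cD$ be the category generated by $X$. By (Q1), $L^2(P)_{\cD}$ is a nontrivial sub-Q-system, so it equals $L^2(P)$.
\end{proof}

\begin{proposition}\label{reduction}
Let $P_1,\dots,P_n$ be distinct minimal intermediate subfactors. Suppose that $\dim J(\cS)\geq|\cS|$ for every set $\cS\subset\{P_1,\dots,P_n\}$ whose members all generate the same category. Then there are linearly independent $\xi_1,\dots,\xi_n\in N'\cap M_1$ with $f_{P_i}\xi_i=\xi_i$.
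\end{proposition}
\begin{proof}
Partition an arbitrary subset $\cS$ into sets $\cS_j$ according to the category generated. By Lemma \ref{generate}, $W(\cS)=\bigoplus_j W(\cS_j)$, so $\dim J(\cS)=\sum_j\dim J(\cS_j)\geq|\cS|$. Rado's theorem \cite{Ra} states that finitely many subspaces of a vector space have linearly independent representatives provided that any $t$ of them span a space of dimension at least $t$. Apply it to the subspaces $f_{P_i}(N'\cap M_1)$.
\end{proof}

\section{Solvable subfactors and affine groups}

\subsection{Solvable fusion categories}
A fusion category is \emph{solvable} if it is Morita equivalent to one obtained from $\Vect$ by successive extensions by cyclic groups of prime order \cite{ENO}. We write $\cD_{\pt}$ for the subcategory generated by the invertible objects, and $\cD_{\ad}$ for the one generated by the objects $X\otimes\bar X$ with $X$ simple. The latter is the trivial component of the universal grading \cite{GN}. We need the following results.
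\begin{itemize}
\item[(F1)] Solvability passes to fusion subcategories, Drinfeld centers, Morita equivalent categories and images under dominant tensor functors. The categories $\Rep(G)$ and $\Vect_G^\omega$ are solvable if and only if $G$ is \cite[Proposition 4.5]{ENO}.
\item[(F2)] If a Tannakian subcategory $\Rep(H)$ of $Z(\cC)$ embeds in $\cC$ under the forgetful functor, then $\cC$ is an equivariantization $\cD^H$. The category $Z(\cD)^H$ is then the centralizer of $\Rep(H)$ in $Z(\cC)$, compatibly with the forgetful functors \cite[\S2]{ENO}, \cite[\S4]{DGNO}.
\item[(F3)] In a modular category $\cZ$, the centralizer of $\cZ_{\pt}$ is $\cZ_{\ad}$ \cite[\S6]{GN}.
\item[(F4)] A solvable braided fusion category with no nontrivial Tannakian subcategory is pointed, or is the product of a pointed category and an Ising category. This is a special case of Natale's description of the core \cite{Na}.
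\end{itemize}
If $\cC$ is unitary in (F2), so are $\cD$ and the action of $H$, because $\cD$ is the category of modules over the Q-system of functions on $H$.

\begin{definition}\label{def-tame}
Let $N\subset P$ be an irreducible subfactor of finite index.
\begin{enumerate}
\item It is \emph{solvable} if $\cC_P$ is a solvable fusion category.
\item It is \emph{affine} if there is a unitary tensor equivalence $\cC_P\simeq\Rep(G)$ taking $L^2(P)$ to the function algebra $C(G/H)$. Here $G=U\rtimes H$ is finite, $U$ is a nontrivial elementary abelian $p$-group, and $H$ acts on $U$ faithfully and irreducibly.
\item It is \emph{tame} if it is affine and $G$ can be chosen with $H^1(H,U)=0$.
\end{enumerate}
\end{definition}

\begin{remark}\label{coprime}
The group $H^1(H,U)$ vanishes if $H$ has a nontrivial normal subgroup $H_0$ of order prime to $p$. Indeed, $H_0$ fixes no nonzero vector, and inflation--restriction applies. This covers every nontrivial solvable $H$, because a faithful irreducible linear group in characteristic $p$ has no nontrivial normal $p$-subgroup. It also covers many non-solvable groups, such as any $H$ with nontrivial center.
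\end{remark}

\begin{lemma}\label{tannakian}
Let $\cD\neq\Vect$ be a solvable unitary fusion category with $\cD_{\ad}=\cD$. Then $\cZ=Z(\cD)$ contains a nontrivial pointed Tannakian subcategory $\cR$ that is stable under all braided autoequivalences and embeds in $\cD$.
\end{lemma}
\begin{proof}
By (F3), the invertible objects of $\cZ_{\ad}$ centralize $\cZ_{\ad}$. Hence the self-braiding is a $\pm1$-valued character on the group that they form. Let $\cR$ be generated by the kernel of this character. It is Tannakian and is stable under braided autoequivalences.

A half-braiding on the unit of $\cD$ is a character of the universal grading group, which is trivial. So the forgetful functor is injective on classes of invertible objects, and $\cR$ embeds in $\cD$.

Suppose that $\cR$ is trivial. A nontrivial Tannakian subcategory of $\cZ_{\ad}$ would be $\Rep(K)$ with $K$ solvable, by (F1). It would therefore contain a nontrivial invertible object, and this object would lie in $\cR$. So there is no such subcategory, and (F4) applies to $\cZ_{\ad}$. An Ising factor is impossible, as its nontrivial invertible object does not centralize it. Thus $\cZ_{\ad}$ is pointed.

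Every simple $X\in\cD$ is a summand of the image of some simple $Y\in\cZ$. Then $X\otimes\bar X$ is a summand of the image of $Y\otimes\bar Y$, so it is a sum of invertible objects. Hence $\cD=\cD_{\ad}$ is pointed. This gives $\cD_{\ad}=\Vect$, a contradiction.
\end{proof}

\subsection{Solvable subfactors with no intermediate subfactor}

\begin{theorem}\label{galois}
If $P$ is minimal and $N\subset P$ is solvable, then $N\subset P$ is tame.
\end{theorem}
\begin{proof}
Put $\cC=\cC_P$ and $B=L^2(P)$. Consider the Tannakian subcategories of $Z(\cC)$ that embed in $\cC$ and have no nontrivial simple object occurring in $B$. The trivial subcategory is one of them. Choose a maximal one, $\cE=\Rep(H)$, and write $\cC=\cD^H$ as in (F2). The category $\cD$ is solvable by (F1).

Let $\tilde B$ be the image of $B$ in $\cD$. It generates $\cD$, and it is connected because
\[
\Hom_{\cD}(\one,\tilde B)=\Hom_{\cC}(C(H),B)=\C.
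\]
An $H$-stable sub-Q-system of $\tilde B$ descends to a sub-Q-system of $B$. Hence
\begin{equation}\label{dichotomy}
\tilde B_{\cD'}=\one\quad\text{for every proper $H$-stable tensor subcategory $\cD'$ of $\cD$.}
\end{equation}

\noindent\textbf{Step I:} \emph{The category $\cD$ is pointed.}

Suppose not. Then $\tilde B_{\cD_{\pt}}=\one$ by \eqref{dichotomy}.

We claim that $\cD_{\ad}=\cD$. Otherwise $\tilde B_{\cD_{\ad}}=\one$. Let $X$ be a simple subobject of $\tilde B$ and let $\bar X\subset\tilde B$ be its conjugate. The multiplication maps $X\otimes\bar X$ and $\bar X\otimes X$ into $\one$, by nonzero multiples of the evaluations. Associativity then says that the two maps $X\otimes\bar X\otimes X\to X$ obtained from the evaluations are proportional. With standard evaluations, these maps have squared norm $d(X)$ and inner product $1$, so $d(X)=1$. Thus $\tilde B$ lies in $\cD_{\pt}$, which is impossible.

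Now take $\cR\subset Z(\cD)$ from Lemma \ref{tannakian}. Then $\cR^H\subset Z(\cD)^H\subset Z(\cC)$ is Tannakian and strictly contains $\cE$. It embeds in $\cC$, since $\cR$ embeds $H$-equivariantly in $\cD$. A morphism from an object of $\cR^H$ to $B$ takes values in $\tilde B_{\cD_{\pt}}=\one$, so no nontrivial simple object of $\cR^H$ occurs in $B$. This contradicts the maximality of $\cE$.

\smallskip
\noindent\textbf{Step II:} \emph{Identification of $\cC$ and $B$.}

Let $V$ be the group of simple objects of $\cD$. Since $\tilde B$ generates $\cD$, (Q2) gives $\tilde B=\bigoplus_{v\in V}\tilde B_v$ with each $\tilde B_v$ invertible. The group $V$ is nontrivial, is solvable by (F1), and has no proper nontrivial $H$-stable subgroup by \eqref{dichotomy}. So it is an elementary abelian $p$-group on which $H$ acts irreducibly.

The unitaries in (Q2) make $Y\mapsto\bigoplus_v\Hom(\tilde B_v,Y)$ a unitary tensor equivalence from $\cD$ to the category of $V$-graded Hilbert spaces, and it takes $\tilde B$ to the group algebra $\C[V]$. Since $\tilde B$ is an $H$-equivariant algebra, this equivalence intertwines the action on $\cD$ with the action that permutes the degrees. Passing to equivariant objects, we get $\cC\simeq\Rep(G)$ with $G=U\rtimes H$ and $U=\widehat V$. The algebra $B$ goes to $\C[V]=C(G/H)$.

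As $B$ generates $\cC$, the action of $G$ on $G/H$ is faithful, so $H$ acts faithfully on $U$. Finally, $H$ is solvable by (F1), and $H^1(H,U)=0$ by Remark \ref{coprime}.
\end{proof}

\section{Angles between minimal subalgebras}

Throughout this section, $P$ is a fixed minimal intermediate subfactor such that $N\subset P$ is tame. We identify $\cC_P$ with $\Rep(G)$, where $G=U\rtimes H$ and $H^1(H,U)=0$. Let $V=\widehat U$, written additively, and let $q=|V|=[P:N]$.

\subsection{The graded algebra}
By (Q1) and (Q3), $A=L^2(M)_{\cC_P}$ is a finite dimensional $C^*$-algebra with an ergodic action of $G$ and an invariant trace $\tau$. Decomposing it under $U$ gives a grading $A=\bigoplus_{v\in V}A_v$ with $hA_v=A_{hv}$ for $h\in H$. The action of $H$ on $A_0$ is ergodic.

We call a minimal intermediate subfactor $Q$ with $\cC_Q=\cC_P$ an \emph{atom}, and we identify it with the corresponding invariant subalgebra of $A$. Thus $P=C(G/H)$ is a commutative atom.

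\begin{lemma}\label{twisted}
Every atom has the form $Q=\bigoplus_{v\in V}\C u_v^Q$, where $u_v^Q\in A_v$ is unitary and $u_0^Q=1$. For distinct atoms $Q,Q'$ and $v\neq0$, the unitaries $u_v^Q$ and $u_v^{Q'}$ are not proportional.
\end{lemma}
\begin{proof}
Since $Q$ generates $\Rep(G)$, it is not contained in $A_0$. By minimality, $Q\cap A_0=\C$. Hence each nonzero $Q\cap A_v$ is spanned by a unitary. The degrees that occur form a nonzero $H$-stable subgroup, which must be $V$. The last assertion follows from $Q\cap Q'=\C$.
\end{proof}

\begin{definition}
The \emph{type} of an atom $Q$ is the alternating bicharacter $\psi_Q$ of $V$ given by $u_v^Qu_w^Q=\psi_Q(v,w)\,u_w^Qu_v^Q$. For atoms $Q$ and $Q'$, put
\[
\langle Q,Q'\rangle=\Tr(f_Qf_{Q'})=\sum_{v\neq0}\big|\tau\big(u_v^{Q}(u_v^{Q'})^*\big)\big|^2,
\]
where $\Tr$ is the trace of operators on the Hilbert space $A$.
\end{definition}

Thus $\langle Q,Q'\rangle/(q-1)$ is the cosine of the angle between $Q$ and $Q'$ defined in \cite{BDLR}. Types belong to the group $\Psi$ of $H$-invariant alternating bicharacters of $V$. Since $V$ is irreducible, every nontrivial element of $\Psi$ is nondegenerate.

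\subsection{Atoms of the same type}
The next statement is a version of Dedekind's lemma on the independence of field embeddings.

\begin{proposition}\label{same}
Let $Q_1,\dots,Q_t$ be distinct atoms of the same type.
\begin{enumerate}
\item There are $G$-equivariant $*$-isomorphisms $\varphi_i:Q_1\to Q_i$.
\item Put $u_v^i=\varphi_i(u_v^{Q_1})$, and let $\Gamma(v)$ be the matrix with entries $\tau(u_v^i(u_v^j)^*)$. If $O$ is the $H$-orbit of $v$, then $0\leq\Gamma(v)\leq q/|O|$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1): Twisted group algebras of an abelian group with the same commutator are isomorphic as graded $*$-algebras. The graded $*$-isomorphisms $Q_1\to Q_i$ form a torsor under $\widehat V=U$, on which $H$ acts compatibly by conjugation. As $H^1(H,U)=0$, this action has a fixed point, and a fixed point is a $G$-equivariant isomorphism.

(2): We have $u_w^iu_v^i=\omega(w,v)u_{w+v}^i$ and $hu_v^i=c(h,v)u_{hv}^i$, with phases that do not depend on $i$. So the Gram matrix $\Gamma(v)$ depends only on the orbit of $v$. Also, $z=\sum_{v\in V}u_v^i(u_v^j)^*$ is $G$-invariant, hence a scalar, and
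\[
u_w^i\,z=\sum_v\omega(w,v)\,u_{w+v}^i(u_v^j)^*=z\,u_w^j\qquad(w\in V).
\]
If $z\neq0$, this forces $Q_i=Q_j$. Therefore $\sum_{v\in V}\Gamma(v)=q\cdot1$. All the terms are positive, and $|O|$ of them are equal to $\Gamma(v)$.
\end{proof}

\subsection{Atoms of different types}

\begin{proposition}\label{different}
If $Q$ and $Q'$ are atoms of different types, then $q=r^2$ for an integer $r$ that divides $\dim A_0$, and $\langle Q,Q'\rangle\leq r-1$.
\end{proposition}
\begin{proof}
Define unitaries on the Hilbert space $A_0$ by
\begin{equation}\label{pi}
\pi(v)a=u_v^{Q}\,a\,(u_v^{Q'})^*.
\end{equation}
They form a projective representation of $V$ whose commutator $\psi_Q\overline{\psi_{Q'}}$ is nondegenerate. Hence $q=r^2$, and the $\pi(v)$ span a copy of $M_r(\C)$. In particular, $r$ divides $\dim A_0$. The elements $r^{-1/2}\pi(v)$ are an orthonormal basis of $M_r(\C)$ for the Hilbert--Schmidt inner product. Let $\sigma\in M_r(\C)$ be the density matrix of the vector state given by $1\in A_0$. Then
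\[
1+\langle Q,Q'\rangle=\sum_{v\in V}|\Tr(\sigma\pi(v))|^2=r\Tr(\sigma^2)\leq r.\qedhere
\]
\end{proof}

In odd characteristic, this situation does not arise.

\begin{proposition}\label{odd}
If $p$ is odd, all atoms have the same type.
\end{proposition}
\begin{proof}
Suppose that an atom $Q$ has type $\psi\neq1$. Then $Q\cong M_r(\C)$ and $A=Q\otimes B$, where $B$ is the relative commutant of $Q$.

The unitary bases of $Q$ with $u_v\in A_v$ and $u_vu_w=\psi(v,w)^{(p+1)/2}u_{v+w}$ form a $U$-torsor with a compatible action of $H$. So one of them satisfies $hu_v=u_{hv}$ for all $h$ and $v$. Hence $Q\cong C(G/H)$ as $G$-modules, and in particular $\dim Q^H\geq2$. Moreover,
\[
\dim B^H=\dim\Hom_G(Q,B)=\dim(Q\otimes B)^G=1.
\]

Let $p_0\in P=C(G/H)$ be the indicator function of the coset $H$. Its translates under $U$ are orthogonal and sum to $1$, so $\tau(p_0)=1/r^2$. For $a\in A^H$, the element $z=\sum_{x\in U}x\cdot(ap_0)$ is $G$-invariant, hence a scalar, and $zp_0=ap_0$. Thus $A^Hp_0=\C p_0$.

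Take a projection $f\in Q^H$ with $f\neq0,1$. Then $fp_0$ is $0$ or $p_0$. After replacing $f$ by $1-f$ if necessary, we have $p_0\in fQf\otimes B\cong M_e(\C)\otimes B$ with $e<r$. The partial trace $(\Tr\otimes\mathrm{id})(p_0)$ lies in $B^H=\C$, so it equals $r\tau(p_0)=1/r$.

Averaging over the $e^2$ Weyl unitaries of $M_e(\C)$ shows that every positive $y\in M_e(\C)\otimes B$ satisfies $y\leq e\,\big(1\otimes(\Tr\otimes\mathrm{id})(y)\big)$. For $y=p_0$ this gives $1\leq e/r$, a contradiction.
\end{proof}

For $p=2$, several types can occur. For instance, $S_4$ acts ergodically on $\C^4\otimes M_2(\C)$, and the two tensor factors are atoms of different types. However, there cannot be many types.

\begin{proposition}\label{even}
Suppose that $p=2$ and that at least two types occur, so that $q=r^2$. Then either $|\Psi|\leq r/2$, or $\langle Q,Q'\rangle=0$ whenever $Q$ and $Q'$ have different types.
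\end{proposition}
\begin{proof}
The ergodic $H$-algebra $A_0$ is induced from $M_t(\C)$, on which a subgroup $L\leq H$ acts through an irreducible projective representation. So
\begin{equation}\label{divides}
r\ \text{ divides }\ \dim A_0=[H:L]\,t^2,\qquad\text{and}\qquad t\ \text{ divides }\ |L|.
\end{equation}
In particular, $|H|$ is even. Let $F$ be the field $\End_H(V)$. Then $\dim_FV\geq2$, as otherwise $H\leq F^\times$ would have odd order. The group $\Psi$ is a subgroup of $\Hom_H(V,\widehat V)$, which has order $|F|\leq r$. Since $|\Psi|$ and $r$ are powers of $2$, we may assume from now on that $|\Psi|=|F|=r$ and $\dim_FV=2$.

Write the elements of $\Psi$ as $\mathbb F_2$-bilinear forms, and fix a nonzero one, $b$. By our assumption, $b(\lambda x,y)$ is alternating for every $\lambda\in F$, so $b(\lambda x,y)=b(x,\lambda y)$. It follows that $b$ is the trace of an $H$-invariant alternating $F$-bilinear form. Thus $H\leq\SL_2(F)$.

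By Dickson's theorem \cite[II.8.27]{Hu}, an irreducible subgroup of $\SL_2(F)$ of even order is either dihedral of twice odd order, or conjugate to $\SL_2(F_0)$ for a subfield $F_0$ with $|F_0|\geq4$. In the second case, irreducibility over $\mathbb F_2$ forces $F_0=F$. But $H^1(\SL_2(F),F^2)\neq0$ for these fields \cite{CPS}, contrary to our hypothesis. So $H$ is dihedral of twice odd order.

Then $t\leq2$ in \eqref{divides}, and $t=2$ only if $[H:L]$ is odd. Hence $r\leq4$.

Suppose that $r=4$. Then $t=2$. The group $H\leq\SL_2(4)$ has order $10$, because the dihedral subgroups of order $6$ are reducible over $\mathbb F_2$. So $L=H$ and $A_0=M_2(\C)$. The operators \eqref{pi} are therefore a basis of $\End(A_0)$. An element $h\in H$ of order $5$ acts on $A_0$ by a unitary $K$, and $K\pi(v)K^*$ is a multiple of $\pi(hv)$. As $h$ fixes only $v=0$, we get
\[
|\Tr K|^2=\Tr(\mathrm{Ad}\,K)=1.
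\]
On the other hand, $K$ is an automorphism of $M_2(\C)$ with $K^5=1$, so $\Tr K=2+\zeta+\bar\zeta$ with $\zeta^5=1$. This number never has modulus $1$.

So $r=2$ and $G=S_4$. An atom of trivial type is isomorphic to $P=\C^4$ by Proposition \ref{same}, and an atom of the other type is $M_2(\C)$. In both cases the trace zero part is an irreducible $3$-dimensional $G$-module. Its determinant is the sign character for $\C^4$. It is trivial for $M_2(\C)$, where $G$ acts by rotations. The two modules are not isomorphic, so they are orthogonal in $A$.
\end{proof}

\begin{corollary}\label{beta}
Let $\cS$ be a nonempty set of atoms in which $k$ types occur. Let $\varepsilon$ be the largest value of $\langle Q,Q'\rangle$ for $Q,Q'\in\cS$ of different types, with $\varepsilon=0$ if $k=1$. Then $\beta=(k-1)\varepsilon$ satisfies $\beta=0$ or $\beta\leq(q-3)/2$.
\end{corollary}
\begin{proof}
If $\beta\neq0$, then $p=2$ and $2\leq k\leq r/2$, by Propositions \ref{odd} and \ref{even}. Proposition \ref{different} gives
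\[
\beta\leq\Big(\frac r2-1\Big)(r-1)=\frac{q-3r+2}{2}\leq\frac{q-3}{2}.\qedhere
\]
\end{proof}

\section{A bound for the number of minimal intermediate subfactors}

\subsection{The dimension estimate}
We keep the notation of the preceding section.

\begin{proposition}\label{estimate}
Every nonempty set $\cS$ of atoms satisfies $\dim J(\cS)\geq|\cS|$.
\end{proposition}
\begin{proof}
Let $n=|\cS|$, let $k$, $\varepsilon$ and $\beta$ be as in Corollary \ref{beta}, and let $s$ be the largest number of members of $\cS$ that have the same type.

Suppose first that $s=1$, so that $n=k$. The Gram matrix $(\langle Q,Q'\rangle)$ of the projections $f_Q$ has diagonal entries $q-1$. In each row, the other entries are nonnegative and sum to at most $\beta<q-1$. So the matrix is invertible, and the $f_Q$ are $n$ linearly independent elements of $J(\cS)$. From now on, assume that $s\geq2$.

\smallskip
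\noindent\textbf{Step I:} \emph{A formula for $\dim J(\cS)$.}

For each $H$-orbit $O\subset V\setminus\{0\}$, pick $v\in O$ and let $H_v$ be its stabilizer. Put
\[
W_v=\mathrm{span}\{u_v^Q:Q\in\cS\},\qquad d_O=\dim W_v,\qquad a_O=\dim A_0^{H_v},\qquad w_O=\frac{|O|}{q}.
\]
Then
\[
J(\cS)=\Hom_G(A,W(\cS))\cong\bigoplus_O\Hom_{H_v}(A_v,W_v).
\]
The $H_v$-module $W_v$ is a direct sum of $d_O$ of the lines $\C u_v^Q$. Each of these has multiplicity $a_O$ in $A_v=u_v^QA_0$. Hence
\begin{equation}\label{formula}
\dim J(\cS)=\sum_Od_Oa_O.
\end{equation}

\noindent\textbf{Step II:} \emph{Lower bounds for $a_O$ and $d_O$.}

Apply Proposition \ref{same} to $s$ members of $\cS$ of the same type. The elements $(u_v^1)^*u_v^i$ lie in $A_0^{H_v}$, so $a_O$ is at least the rank of $\Gamma(v)$. This rank is at least $2$ by Lemma \ref{twisted}. It is also at least $\Tr\Gamma(v)/\|\Gamma(v)\|\geq sw_O$. Thus
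\begin{equation}\label{a-bound}
a_O\geq\max\{2,\ sw_O\}.
\end{equation}

Let $T$ be the sum of the rank one projections onto the lines $\C u_v^Q$, $Q\in\cS$. It has rank $d_O$ and trace $n$, and
\[
\Tr(T^2)=\sum_{Q,Q'\in\cS}\big|\tau\big(u_v^Q(u_v^{Q'})^*\big)\big|^2.
\]
The pairs of one fixed type contribute $\Tr(\Gamma(v)^2)\leq\Tr(\Gamma(v))/w_O$, by Proposition \ref{same}. So all pairs of equal type together contribute at most $n/w_O$. Let $c_O$ be the contribution of the pairs of different types. It does not depend on the choice of $v\in O$. From $(\Tr T)^2\leq d_O\Tr(T^2)$, we get
\begin{equation}\label{d-bound}
\frac1{d_O}\leq\frac1{nw_O}+\frac{c_O}{n^2}.
\end{equation}

\noindent\textbf{Step III:} \emph{Summation over the orbits.}

There are at most $n(k-1)s$ ordered pairs of different types in $\cS$. Therefore
\[
\sum_Ow_Oc_O=\frac1q\sum_{\psi_Q\neq\psi_{Q'}}\langle Q,Q'\rangle\leq\frac{ns\beta}{q},\qquad\text{while}\qquad\sum_Ow_O=\frac{q-1}{q}.
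\]
By \eqref{a-bound} and \eqref{d-bound},
\[
\sum_O\frac{w_O^2}{d_Oa_O}\leq\sum_O\Big(\frac{w_O}{2n}+\frac{w_Oc_O}{n^2s}\Big)\leq\frac1{nq}\Big(\frac{q-1}2+\beta\Big).
\]
The Cauchy--Schwarz inequality and \eqref{formula} now yield
\[
\dim J(\cS)\geq\frac{\big(\sum_Ow_O\big)^2}{\sum_Ow_O^2/(d_Oa_O)}\geq n\,\frac{(q-1)^2}{q\big(\frac{q-1}2+\beta\big)}.
\]
If $\beta=0$, the right side equals $2n(q-1)/q\geq n$. Otherwise $\frac{q-1}2+\beta\leq q-2$ by Corollary \ref{beta}, and $(q-1)^2>q(q-2)$. In both cases $\dim J(\cS)\geq n$.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{main}
Let $N\subset M$ be an irreducible inclusion of $II_1$ factors of finite index. Let $P_1,\dots,P_n$ be distinct minimal intermediate subfactors such that each $N\subset P_i$ is solvable or, more generally, tame. Then there are $\xi_1,\dots,\xi_n\in N'\cap M_1$ with $e_{P_i}\xi_i=\xi_i$ such that $e_N,\xi_1,\dots,\xi_n$ are linearly independent. In particular,
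\[
n<\dim(N'\cap M_1).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{galois}, every $N\subset P_i$ is tame. So Proposition \ref{estimate} verifies the hypothesis of Proposition \ref{reduction}. The resulting vectors satisfy $e_{P_i}\xi_i=\xi_i$ and $e_N\xi_i=0$, so they remain linearly independent after $e_N$ is added.
\end{proof}

\begin{corollary}\label{cor-wall}
Every irreducible solvable subfactor $N\subset M$ satisfies {\rm (W1)} and {\rm (W2)}.
\end{corollary}
\begin{proof}
Each $\cC_P$ is a fusion subcategory of $\cC_M$, so it is solvable. Theorem \ref{main} gives (W2) and the minimal half of (W1).

The category of $M$-$M$ bimodules generated by $L^2(M_1)$ is Morita equivalent to $\cC_M$, so $M\subset M_1$ is solvable too. The basic construction matches the maximal intermediate subfactors of $N\subset M$ with the minimal ones of $M\subset M_1$. Since $\dim(M'\cap M_2)=\dim(N'\cap M_1)$, the maximal half follows.
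\end{proof}

A fusion category whose dimension is an integer with at most two prime divisors is solvable \cite[Theorem 1.6]{ENO}. So we obtain a purely numerical criterion.

\begin{corollary}
An irreducible subfactor of finite depth satisfies {\rm (W1)} and {\rm (W2)} if its global index is an integer with at most two prime divisors.
\end{corollary}

Ore \cite{Ore} showed that two maximal subgroups of a solvable group are conjugate or permute. Section 4 contains the following analogue.

\begin{corollary}
Let $P$ and $Q$ be minimal intermediate subfactors of $N\subset M$, and suppose that $N\subset P$ is tame of odd index. Then either the Q-systems $L^2(P)$ and $L^2(Q)$ are isomorphic, or they have no common irreducible summand other than $\one$. In the second case, $e_Pe_Q=e_N$.
\end{corollary}
\begin{proof}
If they have a common nontrivial summand, then $\cC_P=\cC_Q$ by Lemma \ref{generate}. They are then isomorphic by Propositions \ref{odd} and \ref{same}. If they have none, then $f_Pf_Q=0$.
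\end{proof}

\begin{remark}
\begin{enumerate}
\item The bound in Theorem \ref{main} is attained. For $G=(\mathbb Z/2)^m$, the subfactor $R^G\subset R$ has $2^m-1$ minimal intermediate subfactors, and $\dim(N'\cap M_1)=2^m$.
\item ``Tame'' cannot be weakened to ``affine''. For $G=U\rtimes H$ as in Definition \ref{def-tame}(2), the complements of $U$ give $|U|\,|H^1(H,U)|$ affine minimal intermediate subfactors of $R^G\subset R$, while $\dim(N'\cap M_1)=|U|\,|H|$. In the examples of \cite{GHPS}, one has $|H^1(H,U)|>|H|$.
\end{enumerate}
\end{remark}

\end{document}
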